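\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{Cor}{Corollary}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{q}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{uremark}{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\col}{Col}
\newcommand\s{\subseteq}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\ch{\textsf{\textup{CH}}}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand\mm{\textsf{\textup{MM}}}
\newcommand\pfa{\textsf{\textup{PFA}}}
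\newcommand\Q{\mathbb Q}
\newcommand\rest{\mathbin\upharpoonright}

\title[The maximal number of reflecting pieces]{Partitioning a reflecting stationary set into the maximal number of pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An ordinal of cofinality $\nu$ reflects at most $\nu$ pairwise disjoint sets. We prove in \zfc\ that this bound is attained above $\beth_\omega$: for all regular $\mu<\nu<\kappa$ with $\nu>\beth_\omega$, the set $E^\kappa_\mu$ splits into $\nu$ sets that reflect simultaneously at stationarily many points of cofinality $\nu$. The corresponding statement at $\omega_2$ is independent. It follows from \ch, and, relative to a supercompact cardinal, its failure is consistent with \pfa.
\end{abstract}
\maketitle

\section{Introduction}
Solovay \cite{Sol} proved that a stationary subset of a regular uncountable cardinal $\kappa$ can always be cut into $\kappa$ stationary pieces. His theorem does not say where the pieces reflect. For $S\s\kappa$, let $\Tr(S)$ be the set of all $\alpha<\kappa$ of uncountable cofinality in which $S\cap\alpha$ is stationary. Levine and Rinot \cite[Question~1.1]{LR} asked whether a set with a stationary trace can be cut so that the traces of the pieces have a stationary intersection, and how many pieces one can get.

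\begin{definition}[\cite{LR}]
For $S,T\s\kappa$, the principle $\Pi(S,\theta,T)$ says that $S$ is a disjoint union of sets $S_i$ $(i<\theta)$ such that $T\cap\bigcap_{i<\theta}\Tr(S_i)$ is stationary in $\kappa$.
\end{definition}

\begin{uremark}
An ordinal of cofinality $\nu$ has a club of size $\nu$. So for $T\s E^\kappa_\nu$, the best one can hope for is $\theta=\nu$.
\end{uremark}

We study whether this bound is attained for the canonical reflecting sets.

\begin{q}\label{q1}
Does $\Pi(E^\kappa_\mu,\nu,E^\kappa_\nu)$ hold for all infinite regular $\mu<\nu<\kappa$?
\end{q}

Affirmative answers are known in the following cases.
\begin{itemize}
\item \cite[Theorem~A(2)]{LR} $\kappa=\lambda^+$ for a regular $\lambda>\nu$.
\item \cite[Theorem~A(3)]{LR} $\kappa=\lambda^+$ for a singular $\lambda$, with $\nu\ne\cf(\lambda)$ and $2^\nu\le\lambda$.
\item \cite[Remark~3.9]{LR} $\kappa=\nu^+$ and $\square_\nu$ holds.
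\item $\kappa=\omega_2$ and a strong reflection principle holds, as in Magidor's model \cite{Mag} or under Martin's Maximum \cite{FMS}.
\end{itemize}
The two \zfc\ results rest on partial squares and on good points of scales. They leave out the case $\kappa=\nu^+$, the case of an inaccessible $\kappa$, and part of the case of successors of singulars. Our first theorem treats all of these at once.

\begin{thma}
Suppose that $\mu<\nu<\kappa$ are infinite regular cardinals. Each of the following implies $\Pi(E^\kappa_\mu,\nu,E^\kappa_\nu)$:
\begin{enumerate}
\item $\nu>\beth_\omega$;
\item \gch\ holds and $\nu>\aleph_1$;
\item $\kappa=\nu^+$, and $\nu=\theta^+=2^\theta$ for some $\theta$.
\end{enumerate}
\end{thma}

The proof uses no squares and no scale on $\kappa$. Assuming failure, we build a short decreasing sequence of clubs and look at the first $\nu$ points of their intersection. From each club we define a function on $\kappa$, and these functions eventually compute the index of a typical such point. Shelah's revised \gch\ \cite{Sh460} then lets us guess a color that was supposed to be missed.

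By Clause~(3), \ch\ implies $\Pi(E^{\omega_2}_\omega,\omega_1,E^{\omega_2}_{\omega_1})$. Our second theorem shows that some hypothesis is needed here, so that Question~\ref{q1} has no affirmative answer in \zfc\ if a supercompact cardinal is consistent.

\begin{thmb}
Assume \mm. There is a $\sigma$-closed forcing that preserves cofinalities, adds no $\omega_1$-sequences of ordinals, and forces the following:
\begin{enumerate}
\item $\bigcap_{i<\omega_1}\Tr(S_i)$ is nonstationary for every sequence $\langle S_i\mid i<\omega_1\rangle$ of pairwise disjoint subsets of $\omega_2$;
\item \pfa\ holds. If the ground model satisfies $\mm^{+\omega}$, then $\pfa^{+\omega}$ holds.
\end{enumerate}
\end{thmb}

\begin{Cor}
Relative to a supercompact cardinal, it is consistent that for every $S\s\omega_2$ with $\Tr(S)$ stationary and every cardinal $\theta>0$, $\Pi(S,\theta,\omega_2)$ holds iff $\theta\le\aleph_0$.
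\end{Cor}

The closest earlier results are due to Beaudoin and Sakai. Beaudoin \cite{Bea} showed that $\pfa^{+\omega}$ is consistent with the existence of \emph{one} family of $\aleph_1$ stationary subsets of $\omega_2$ that fails to reflect simultaneously. Theorem~B concerns \emph{every} disjoint family. Sakai \cite{Sak} showed that \pfa\ does not imply a partial square on a stationary subset of $E^{\omega_2}_{\omega_1}$. Such a partial square yields $\Pi(\omega_2,\omega_1,\omega_2)$, so Theorem~B strengthens this result as well.

We do not settle the remaining instances of Question~\ref{q1} with $\nu<\beth_\omega$, nor the analogue of Theorem~A for an arbitrary reflecting set. We also do not know the exact consistency strength of Theorem~B(1). It refutes $\square_{\omega_1}$, so at least a Mahlo cardinal is needed.

\subsection*{Notation and conventions}
We write $E^\kappa_\mu$ for $\{\alpha<\kappa\mid\cf(\alpha)=\mu\}$, and $\acc(D)$ for the set of nonzero $\alpha\in D$ with $\sup(D\cap\alpha)=\alpha$. For a regular cardinal $\sigma$, ``for all large $\iota$'' means for all but boundedly many $\iota<\sigma$. For functions $f,g$ on $\sigma$, $f<^*g$ means that $f(\iota)<g(\iota)$ for all large $\iota$. For a countable model $N$, we put $\delta_N:=N\cap\omega_1$. Stronger forcing conditions are smaller.

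\section{Rounding ladders to a club}
Fix regular uncountable cardinals $\nu<\kappa$. For each $\beta<\kappa$ with $\cf(\beta)<\nu$, fix a cofinal $C_\beta\s\beta$ of order-type $\cf(\beta)$. For all other $\beta<\kappa$, let $C_\beta:=\emptyset$. The next definition is a variant of the operations that Shelah introduced for club guessing \cite[Chapter~III]{Shg}.

\begin{definition}
Let $D$ be a club in $\kappa$. For $\xi<\kappa$, put $\lfloor\xi\rfloor_D:=\sup(D\cap(\xi+1))$. By recursion on $\beta<\kappa$, let
$$X_D(\beta):=\bigcup_{\xi\in C_\beta}\bigl(\{\lfloor\xi\rfloor_D\}\cup X_D(\lfloor\xi\rfloor_D)\bigr),\qquad r_D(\beta):=\otp(X_D(\beta)).$$
\end{definition}

By induction, $X_D(\beta)$ is a subset of $\beta$ of size $<\nu$, so $r_D$ maps $\kappa$ to $\nu$. Also by induction, $\gamma\in X_D(\beta)$ implies $X_D(\gamma)\s X_D(\beta)$, and hence $r_D(\gamma)<r_D(\beta)$.

\begin{lemma}\label{tower}
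Suppose that $\sigma<\nu$ is an infinite regular cardinal, and that $\Gamma(\iota,D)$ is a club in $\kappa$ for every $\iota<\sigma$ and every club $D$ in $\kappa$. Then there are clubs $D_\iota\s\kappa$ $(\iota<\sigma)$ and a strictly increasing continuous sequence $\langle\gamma_j\mid j\le\nu\rangle$ such that:
\begin{enumerate}
\item $\gamma_\nu\in\Gamma(\iota,D_\iota)$ for all $\iota<\sigma$;
\item if $\xi<\gamma_\nu$, then $\lfloor\xi\rfloor_{D_\iota}=\sup\{\gamma_j\mid \gamma_j\le\xi\}$ for all large $\iota$;
\item if $j<j'<\nu$, then $\gamma_j\in X_{D_\iota}(\gamma_{j'})$ for all large $\iota$.
\end{enumerate}
In particular, the functions $f_j:\sigma\to\nu$ given by $f_j(\iota):=r_{D_\iota}(\gamma_j)$ satisfy $f_j<^*f_{j'}$ whenever $j<j'<\nu$.
\end{lemma}
\begin{proof}
Let $D_0:=\kappa$ and $D_{\iota+1}:=\acc(D_\iota)\cap\Gamma(\iota,D_\iota)$, and take intersections at limit stages. Put $D:=\bigcap_{\iota<\sigma}D_\iota$, and let $\gamma_j$ be the $j^{\text{th}}$ element of $D$. Clause~(1) is immediate.

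For $\xi<\kappa$, the sequence $\langle\lfloor\xi\rfloor_{D_\iota}\mid\iota<\sigma\rangle$ is weakly decreasing, hence eventually constant. Its eventual value is either $0$ or a member of every $D_\iota$. In both cases it equals $\lfloor\xi\rfloor_D$. This proves~(2).

Next, we check that $\cf(\gamma_j)<\nu$ for all $j<\nu$. This is clear if $j$ is a nonzero limit. Otherwise, let $\gamma:=\sup(D\cap\gamma_j)$, so that $\gamma<\gamma_j$. The ordinals $\min(D_\iota\setminus(\gamma+1))$ are at most $\gamma_j$, and they strictly increase with $\iota$ because $D_{\iota+1}\s\acc(D_\iota)$. Their supremum lies in $D$, so it is $\gamma_j$. Thus $\cf(\gamma_j)=\sigma$.

We prove (3) by induction on $j'$. Since $C_{\gamma_{j'}}$ is cofinal in $\gamma_{j'}$, it has an element $\xi\ge\gamma_j$. Then $\lfloor\xi\rfloor_D=\gamma_k$ for some $k$ with $j\le k<j'$. By (2), for all large $\iota$,
$$\{\gamma_k\}\cup X_{D_\iota}(\gamma_k)\s X_{D_\iota}(\gamma_{j'}).$$
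If $k=j$ we are done. Otherwise, apply the induction hypothesis to $j<k$.
\end{proof}

\section{Theorem~A}
Following \cite{LR}, let $\mathcal D(\theta,\sigma)$ be the least size of a family $\mathcal D\s[\theta]^\sigma$ such that every member of $[\theta]^\sigma$ contains a member of $\mathcal D$. This number is monotone in $\theta$.

\begin{fact}[Shelah, \cite{Sh460}]\label{rgch}
Let $\theta\ge\beth_\omega$ be a cardinal. For all sufficiently large regular $\sigma<\beth_\omega$, there is a family $\mathcal P\s[\theta]^{\le\sigma}$ of size $\theta$ such that every member of $[\theta]^\sigma$ is covered by fewer than $\sigma$ members of $\mathcal P$.
\end{fact}

For such a $\sigma$, every member of $[\theta]^\sigma$ meets some member of $\mathcal P$ in a set of size $\sigma$. So $\mathcal D(\theta,\sigma)\le\theta\cdot2^\sigma=\theta$.

\begin{theorem}\label{main}
Suppose:
\begin{itemize}
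\item $\mu<\nu<\kappa$ are infinite regular cardinals;
\item $\sigma<\nu$ is an infinite regular cardinal different from $\mu$;
\item $\mathcal D(\theta,\sigma)<\nu$ for every cardinal $\theta$ with $\sigma\le\theta<\nu$.
\end{itemize}
Then $\Pi(E^\kappa_\mu,\nu,E^\kappa_\nu)$ holds.
\end{theorem}
\begin{proof}
Call a partial function on $\sigma$ \emph{long} if its domain is cofinal in $\sigma$. For each ordinal $\epsilon<\nu$, the hypothesis applied to $\sigma\times\epsilon$ gives a family $\mathcal V_\epsilon$ of fewer than $\nu$ long functions such that every long function into $\epsilon$ extends a member of $\mathcal V_\epsilon$. The family $\mathcal V:=\bigcup_{\epsilon<\nu}\mathcal V_\epsilon$ has size at most $\nu$, so we may fix pairwise disjoint stationary sets $A_v\s E^\nu_\mu$ $(v\in\mathcal V)$. For each $\iota<\sigma$, fix $g_\iota:\nu\to\nu$ such that
$$g_\iota(i)=v(\iota)\quad\text{whenever }v\in\mathcal V,\ i\in A_v\text{ and }\iota\in\dom(v).$$
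For a club $D\s\kappa$, define $\psi_D:E^\kappa_\mu\to\nu$ by
$$\psi_D(\beta):=\begin{cases}
\sup\{r_D(\lfloor\xi\rfloor_D)\mid\xi\in C_\beta\},&\text{if }\mu<\sigma;\\
\min\{\sup(r_D[c])\mid c\text{ is a club in }\beta\},&\text{if }\mu>\sigma.
\end{cases}$$

Suppose that $\Pi(E^\kappa_\mu,\nu,E^\kappa_\nu)$ fails. Then for all $\iota$ and $D$ there is a club $\Gamma(\iota,D)$ such that, for every $\alpha\in\Gamma(\iota,D)\cap E^\kappa_\nu$, the preimage of some $\tau<\nu$ under $g_\iota\circ\psi_D$ is nonstationary in $\alpha$. Let $D_\iota$, $\gamma_j$ and $f_j$ be given by Lemma~\ref{tower}.

\begin{claim}\label{grow}
For every $\epsilon<\nu$ there is $j(\epsilon)<\nu$ such that, whenever $j(\epsilon)\le j<\nu$, we have $f_j(\iota)\ge\epsilon$ for all large $\iota$.
\end{claim}
\begin{proof}
As the sequence is $<^*$-increasing, it suffices to find one such $j$. If there is none, then each $f_j$ has a long restriction with values in $\epsilon$, and so extends a member of $\mathcal V_\epsilon$. Since $|\mathcal V_\epsilon|<\nu$, there are $j<j'$ such that $f_j$ and $f_{j'}$ extend the same long function. This contradicts $f_j<^*f_{j'}$.
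\end{proof}

Let $E$ be the club of all limit $i<\nu$ that are closed under the maps $\epsilon\mapsto j(\epsilon)$ and $j\mapsto\sup(\im(f_j))$.

\begin{claim}\label{index}
Let $i\in E\cap E^\nu_\mu$. Then $\psi_{D_\iota}(\gamma_i)=i$ for all large $\iota$.
\end{claim}
\begin{proof}
Note that $\{\gamma_j\mid j<i\}$ is a club in $\gamma_i$, so that $\cf(\gamma_i)=\mu$.

Suppose first that $\mu<\sigma$. Since $|C_{\gamma_i}|<\sigma$, Lemma~\ref{tower}(2) gives a cofinal $J\s i$ such that, for all large $\iota$,
$$\{\lfloor\xi\rfloor_{D_\iota}\mid\xi\in C_{\gamma_i}\}\setminus\{0\}=\{\gamma_j\mid j\in J\}.$$
For these $\iota$, we have $\psi_{D_\iota}(\gamma_i)=\sup_{j\in J}f_j(\iota)\le i$. For each $\epsilon<i$, the set $J$ has an element above $j(\epsilon)$, so $\psi_{D_\iota}(\gamma_i)\ge\epsilon$ for all large $\iota$. Apply this to a cofinal set of $\mu$ many $\epsilon<i$. As $\mu<\sigma$, we get equality for all large $\iota$.

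Suppose now that $\mu>\sigma$. The club $\{\gamma_j\mid j<i\}$ shows that $\psi_{D_\iota}(\gamma_i)\le i$ for every $\iota$. Let $I:=\{\iota<\sigma\mid\psi_{D_\iota}(\gamma_i)<i\}$. Since $\cf(i)>\sigma$, there are a single $\epsilon<i$ and a single club $c\s\gamma_i$ such that $r_{D_\iota}[c]\s\epsilon$ for all $\iota\in I$. Pick $j$ with $j(\epsilon)\le j<i$ and $\gamma_j\in c$. Then $f_j(\iota)<\epsilon$ for all $\iota\in I$, so $I$ is bounded by Claim~\ref{grow}.
\end{proof}

The ordinal $\gamma_\nu$ has cofinality $\nu$ and belongs to every $\Gamma(\iota,D_\iota)$. As $\sigma<\nu$, there are colors $\tau_\iota<\nu$ $(\iota<\sigma)$ and a single club $c\s\gamma_\nu$ such that
$$g_\iota(\psi_{D_\iota}(\beta))\ne\tau_\iota\quad\text{for all }\iota<\sigma\text{ and }\beta\in c\cap E^\kappa_\mu.$$
The function $\iota\mapsto\tau_\iota$ is bounded in $\nu$, so it extends some $v\in\mathcal V$. As $A_v$ is stationary, pick $i\in A_v\cap E$ with $\gamma_i\in c$. By Claim~\ref{index}, pick $\iota\in\dom(v)$ with $\psi_{D_\iota}(\gamma_i)=i$. Then
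$$g_\iota(\psi_{D_\iota}(\gamma_i))=g_\iota(i)=v(\iota)=\tau_\iota,$$
which is a contradiction.
\end{proof}

For small $\nu$ there may be no suitable $\sigma$. In that case we first find a function that is unbounded on clubs. For $h:\kappa\to\nu$, let
$$T(h):=\{\alpha\in E^\kappa_\nu\mid \sup(h[c\cap E^\kappa_\mu])=\nu\text{ for every club }c\text{ in }\alpha\}.$$

\begin{lemma}\label{unbounded}
Suppose that $\mu<\nu<\kappa$ are infinite regular cardinals, and that one of the following holds:
\begin{enumerate}
\item[(i)] $|\epsilon|^{\aleph_0}<\nu$ for all $\epsilon<\nu$;
\item[(ii)] $\kappa=\nu^+$.
\end{enumerate}
Then $T(h)$ is stationary for some $h:\kappa\to\nu$.
\end{lemma}
\begin{proof}
Suppose not, and for each $h$ fix a club $G(h)$ disjoint from $T(h)$. We use Lemma~\ref{tower} with $\sigma:=\omega$.

(i) Let $\Gamma(n,D):=G(r_D)$. Since $\gamma_\nu\notin T(r_{D_n})$ for all $n$, there are $\epsilon<\nu$ and a club $c\s\gamma_\nu$ such that $r_{D_n}[c\cap E^\kappa_\mu]\s\epsilon$ for all $n$. There are $\nu$ many $j$ with $\gamma_j\in c\cap E^\kappa_\mu$, and the corresponding $f_j$ are distinct members of ${}^\omega\epsilon$. This contradicts~(i).

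(ii) For each $\beta<\kappa$, fix a surjection $e_\beta:\nu\to\beta+1$. For a club $D$ and for $\delta<\nu$, define functions from $\kappa$ to $\nu$ by
$$s_D(\beta):=\min\{\delta'<\nu\mid X_D(\beta)\s e_\beta[\delta']\},\qquad t_\delta(\beta):=\otp(e_\beta[\delta]).$$
Let $\Gamma(n,D):=G(s_D)\cap\bigcap_{\delta<\nu}G(t_\delta)$. As before, there are $\delta<\nu$ and a club $c\s\gamma_\nu$ such that $s_{D_n}[c\cap E^\kappa_\mu]\s\delta$ for all $n$. Since $\gamma_\nu\notin T(t_\delta)$, we may shrink $c$ so that $t_\delta[c\cap E^\kappa_\mu]\s\epsilon$ for some $\epsilon<\nu$. Pick $i>\epsilon$ with $\gamma_i\in c\cap E^\kappa_\mu$. By Lemma~\ref{tower}(3),
$$\{\gamma_j\mid j<i\}\s\bigcup_{n<\omega}X_{D_n}(\gamma_i)\s e_{\gamma_i}[\delta].$$
Hence $t_\delta(\gamma_i)\ge i>\epsilon$, which is a contradiction.
\end{proof}

The next lemma applies Sierpi\'nski's onto mapping argument \cite{Sie}.

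\begin{lemma}\label{sierpinski}
Suppose that $\mu<\nu<\kappa$ are infinite regular cardinals, $\nu=\theta^+=2^\theta$, and $T(h)$ is stationary for some $h:\kappa\to\nu$. Then $\Pi(E^\kappa_\mu,\nu,E^\kappa_\nu)$ holds.
\end{lemma}
\begin{proof}
Enumerate ${}^\theta\nu$ as $\langle u_\xi\mid\xi<\nu\rangle$. For each $\zeta<\nu$, since $|\zeta+1|\le\theta$, there is $w_\zeta\in{}^\theta\nu$ that agrees at some coordinate with each $u_\xi$, $\xi\le\zeta$. For $\eta<\theta$, define $h_\eta:E^\kappa_\mu\to\nu$ by $h_\eta(\beta):=w_{h(\beta)}(\eta)$.

Let $\alpha\in T(h)$. We claim that for some $\eta$, the preimage under $h_\eta$ of every $\tau<\nu$ is stationary in $\alpha$. Otherwise there are $\xi<\nu$ and a club $c\s\alpha$ such that $h_\eta(\beta)\ne u_\xi(\eta)$ for all $\eta<\theta$ and $\beta\in c\cap E^\kappa_\mu$. But some such $\beta$ has $h(\beta)\ge\xi$, contradicting the choice of $w_{h(\beta)}$.

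A single $\eta$ works for stationarily many $\alpha$, and then $\langle h_\eta^{-1}\{\tau\}\mid\tau<\nu\rangle$ is the required partition.
\end{proof}

\begin{proof}[Proof of Theorem~A]
(1) By Fact~\ref{rgch}, for each ordinal $\epsilon\in[\beth_\omega,\nu)$ there is $n<\omega$ such that $\mathcal D(|\epsilon|,\sigma)<\nu$ for all regular $\sigma\in(\beth_n,\beth_\omega)$. One $n$ works for cofinally many $\epsilon<\nu$. Choose a regular $\sigma\in(\beth_n,\beth_\omega)$ different from $\mu$, and apply Theorem~\ref{main}.

(2) By Clause~(1), we may assume that $\nu=\aleph_{n+2}$ for some $n<\omega$. Then Lemma~\ref{unbounded}(i) and Lemma~\ref{sierpinski} apply.

(3) Combine Lemma~\ref{unbounded}(ii) with Lemma~\ref{sierpinski}.
\end{proof}

\section{Theorem~B}
For $m\le\omega_1$, the axiom $\mm^{+m}$ says the following. Given a forcing that preserves stationary subsets of $\omega_1$, $\aleph_1$ dense subsets of it, and names $\dot S_n$ $(n<m)$ for stationary subsets of $\omega_1$, there is a filter $K$ meeting the dense sets such that each
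$$\dot S_n[K]:=\{\delta<\omega_1\mid\exists p\in K\ (p\Vdash\delta\in\dot S_n)\}$$
is stationary. Its restriction to proper forcings is $\pfa^{+m}$. The case $m=0$ gives \mm\ and \pfa. By \cite{FMS}, $\mm^{+\omega_1}$ is consistent relative to a supercompact cardinal, and \mm\ implies $2^{\aleph_1}=\aleph_2$. We use the following standard reformulation.

\begin{fact}[cf.\ {\cite[Theorem~2.53]{Woo}}]\label{models}
Assume $\mm^{+m}$. Suppose that $\mathbb P$ preserves stationary subsets of $\omega_1$, $p\in\mathbb P$, and $\dot S_n$ $(n<m)$ are names for stationary subsets of $\omega_1$. For every $x$ and every large enough regular $\chi$, there are $W\prec H(\chi)$ of size $\aleph_1$ with $\omega_1\cup\{x,\mathbb P\}\s W$ and a directed $K\s\mathbb P\cap W$ such that $p\in K$, $K$ meets every dense subset of $\mathbb P$ that lies in $W$, and each $\dot S_n[K]$ is stationary.
\end{fact}

For every $m$, this is obtained by applying the axiom to $\mathbb P*\col(\omega_1,H(\chi)^V)$ and reading off an enumeration of $W$ from the filter.

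Larson \cite{Lar} showed that, consistently, for any $\aleph_1$ functions from $\omega_1$ to $\omega_1$, there is a stationary set on a tail of which each function omits a value (see \cite[\S1]{IR}). We need a forcing version of his result that keeps prescribed sets stationary. The proof uses Todorcevic's method of models as side conditions \cite{Tod}.

\begin{lemma}\label{omit}
Let $\vec f=\langle f_\xi\mid\xi<\omega_1\rangle$ be a sequence of functions from $\omega_1$ to $\omega_1$. For a finite partial function $F$ from $\omega_1$ to $\omega_1$, let
$$Y(F):=\{\delta<\omega_1\mid\forall\xi\in\dom(F)\ (f_\xi(\delta)\ne F(\xi))\}.$$
Suppose:
\begin{itemize}
\item $\mathcal S_0$ is a countable family of stationary subsets of $\omega_1$;
\item $\mathcal S_1$ is a family of subsets of $\omega_1$ such that $S\cap Y(F)$ is stationary whenever $S\in\mathcal S_1$ and $Y(F)$ is stationary.
\end{itemize}
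Then some forcing preserves $\omega_1$ and the stationarity of all members of $\mathcal S_0\cup\mathcal S_1$, and adds for each $\xi<\omega_1$ a club $C\s\omega_1$ with $f_\xi[C]\ne\omega_1$.
\end{lemma}
\begin{proof}
We may assume that $\omega_1\in\mathcal S_0$. Let $\mathcal E$ be the set of countable $N\prec H(\omega_2)$ with $\vec f,\mathcal S_0\in N$. Let $\mathcal E^*$ be the set of $M\in\mathcal E$ such that each element of $M$ belongs to some $N\in\mathcal E\cap M$. Let $\mathbb L$ consist of the triples $p=(\mathcal N_p,\mathcal M_p,F_p)$ such that:
\begin{enumerate}
\item[(a)] $\mathcal N_p$ is a finite $\in$-chain of members of $\mathcal E$, and $\mathcal M_p\s\mathcal N_p\cap\mathcal E^*$;
\item[(b)] $F_p$ is a finite injective partial function from $\omega_1$ to $\omega_1$;
\item[(c)] for each $\xi\in\dom(F_p)$, there is $N\in\mathcal N_p$ with $\xi\in N$ and $F_p(\xi)=\min(\im(F_p)\setminus N)$;
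\item[(d)] if $M\in\mathcal M_p$ and $\xi\in\dom(F_p)\cap M$, then $F_p(\xi)\in M$ and $F_p(\xi)\ne f_\xi(\delta_M)$.
\end{enumerate}
The order is coordinatewise reverse inclusion. By (c), $\xi<F_p(\xi)$. So for $M\in\mathcal M_p$, we have $\xi<\delta_M$ iff $F_p(\xi)<\delta_M$. It follows that
$$p\rest M:=(\mathcal N_p\cap M,\ \mathcal M_p\cap M,\ F_p\rest\delta_M)$$
is a condition that belongs to $M$.

\begin{claim}\label{total}
For each $\xi<\omega_1$, the set of $p$ with $\xi\in\dom(F_p)$ is dense.
\end{claim}
\begin{proof}
Suppose that $\xi\notin\dom(F_p)$. Let $M$ be the least member of $\mathcal M_p$ that contains $\xi$. If there is none, read $H(\omega_2)$ for $M$ and $p$ for $p\rest M$. Pick $N\in\mathcal E\cap M$ containing $\xi$ and $p\rest M$. Then pick $\tau\in(M\cap\omega_1)\setminus N$ outside the finite set $\{f_\xi(\delta_{M'})\mid M'\in\mathcal M_p\}$. Add $N$ to $\mathcal N_p$ and $(\xi,\tau)$ to $F_p$.

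Clauses (a), (b) and (d) are clear, and $N$ witnesses (c) for $\xi$. An old witness for $\xi'\in M$ still works because $F_p(\xi')<\tau$. An old witness for $\xi'\notin M$ still works because it contains $\tau$.
\end{proof}

\begin{claim}\label{legal}
For all $p\in\mathbb L$ and $S\in\mathcal S_0\cup\mathcal S_1$, the set $S\cap Y(F_p)$ is stationary.
\end{claim}
\begin{proof}
As $\omega_1\in\mathcal S_0$, it suffices to consider $S\in\mathcal S_0$. List $F_p$ as $(\xi_k,\tau_k)$, $k<n$, with $\tau_k$ increasing, and let $N_k$ witness (c) for $\xi_k$. Then $N_k$ contains $\xi_k$ and all earlier pairs, but not $\tau_k$. For $k\le n$, put $Y_k:=S\cap Y(F_p\rest\{\xi_l\mid l<k\})$. Suppose that $Y_k$ is stationary and $Y_{k+1}$ is not. Then $\tau_k$ is the unique $\tau$ for which $Y_k\setminus f_{\xi_k}^{-1}\{\tau\}$ is nonstationary. Since $Y_k\in N_k$, this gives $\tau_k\in N_k$, a contradiction.
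\end{proof}

\begin{claim}\label{generic}
Let $\chi$ be large and regular, and let $M^*\prec H(\chi)$ be countable with $\vec f,\mathcal S_0\in M^*$. Put $M:=M^*\cap H(\omega_2)$. Then every $q$ with $M\in\mathcal M_q$ is $(M^*,\mathbb L)$-generic.
\end{claim}
\begin{proof}
Let $D\in M^*$ be dense and open. Extending $q$, we may assume that $q\in D$. We must find $r\in D\cap M^*$ compatible with $q$.

List the pairs of $F_q$ outside $M$ as $(\xi_k,\tau_k)$, $k<n$, with $\tau_k$ increasing. Let $N_k$ witness (c) for $\xi_k$. Since $\delta_M\le\xi_k<\delta_{N_k}$, we have $M\in N_k$, so $M\s N_k$.

Let $Z_n$ be the set of all $z\in(\omega_1\times\omega_1)^n$ such that some $r\in D$ with $r\le q\rest M$ has $F_r=(F_q\rest\delta_M)\cup\im(z)$. For $k<n$, going downwards, let $Z_k$ be the set of all $z\in(\omega_1\times\omega_1)^k$ such that, for some $\xi$, the set
$$\{\tau<\omega_1\mid z^\smallfrown\langle(\xi,\tau)\rangle\in Z_{k+1}\}$$
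is uncountable. Each $Z_k$ belongs to $M$.

Put $z_k:=\langle(\xi_l,\tau_l)\mid l<k\rangle$. Then $z_n\in Z_n$, as witnessed by $q$. Suppose that $z_{k+1}\in Z_{k+1}$. The set $\{\tau\mid z_k{}^\smallfrown\langle(\xi_k,\tau)\rangle\in Z_{k+1}\}$ belongs to $N_k$ and contains $\tau_k\notin N_k$. So it is uncountable, and $z_k\in Z_k$. Thus $\emptyset\in Z_0$.

Now choose pairs $(\xi'_k,\tau'_k)\in M$ one at a time, keeping the sequence of the first $k$ pairs in $Z_k$. Once a suitable $\xi'_k$ is chosen, there are infinitely many choices for $\tau'_k$ in $M$. So we can arrange that
$$\tau'_k\ne f_{\xi'_k}(\delta_{M'})\quad\text{for all }M'\in\mathcal M_q.$$
By elementarity, some $r\in D\cap M^*$ witnesses that the resulting sequence is in $Z_n$. Note that $r\in M$.

We check that $(\mathcal N_r\cup\mathcal N_q,\mathcal M_r\cup\mathcal M_q,F_r\cup F_q)$ is a condition. Clauses (a) and (b) hold because $r\in M$ and $r\le q\rest M$. Clause (c) holds because each $\tau_k$ lies above $\im(F_r)$ and each $N_k$ contains $\im(F_r)$. Clause (d) for models in $\mathcal M_r$ involves only pairs from $F_r$. For models in $\mathcal M_q\setminus M$, the only new pairs are the $(\xi'_k,\tau'_k)$, which lie in $M$ and were chosen to satisfy (d).
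\end{proof}

Let $G$ be $\mathbb L$-generic, and put
$$F:=\bigcup_{p\in G}F_p,\qquad B:=\{\delta_M\mid p\in G,\ M\in\mathcal M_p\}.$$
By Claim~\ref{total} and (d), $F$ is total, and $f_\xi(\delta)\ne F(\xi)$ whenever $\xi<\delta\in B$.

Given $p\in\mathbb L$, $S\in\mathcal S_0\cup\mathcal S_1$ and any name $\dot x$, Claim~\ref{legal} provides $M^*$ as in Claim~\ref{generic} with $p,\dot x\in M^*$ and $\delta_{M^*}\in S\cap Y(F_p)$. Then $M:=M^*\cap H(\omega_2)$ is in $\mathcal E^*$, and $(\mathcal N_p\cup\{M\},\mathcal M_p\cup\{M\},F_p)$ is an $M^*$-generic extension of $p$ forcing $\delta_M\in S\cap B$. Hence $\mathbb L$ preserves $\omega_1$ and forces $S\cap B$ to be stationary.

Finally, shoot a club $C$ through $B$ with countable closed conditions \cite{BHK}. This preserves $\omega_1$ and all stationary subsets of $B$, and $f_\xi$ omits $F(\xi)$ on $C\setminus(\xi+1)$.
\end{proof}

From now on, assume \mm, and let $\kappa:=\omega_2^V$. For $h:\kappa\to\omega_1$ and $\alpha\le\kappa$ of uncountable cofinality, say that $h$ \emph{omits a color at} $\alpha$ if $h[c]\ne\omega_1$ for some club $c$ in $\alpha$. We iterate club shooting, in the manner of Magidor \cite{Mag}, so that every $h$ omits a color almost everywhere.

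\begin{definition}
Let $\Lambda:=(2^{\aleph_2})^+$. We recursively define forcings $\Q_\eta$ $(\eta\le\Lambda)$, choosing for each $\eta<\Lambda$ a $\Q_\eta$-name $\dot h_\eta$ for a function from $\kappa$ to $\omega_1$. A \emph{precondition} is a function $q$ with $\dom(q)\in[\eta]^{\le\aleph_1}$ whose values are closed bounded subsets of $\kappa$. Put $q'\le q$ iff $\dom(q')\supseteq\dom(q)$ and $q'(\xi)$ end-extends $q(\xi)$ for all $\xi\in\dom(q)$. A precondition $q$ belongs to $\Q_\eta$ iff for all $\xi\in\dom(q)$, we have $q\rest\xi\in\Q_\xi$, and for all $\alpha\in q(\xi)\cap E^\kappa_{\omega_1}$,
$$q\rest\xi\Vdash_{\Q_\xi}\text{``$\dot h_\xi$ omits a color at $\alpha$''}.$$
\end{definition}

\begin{lemma}\label{basic}
Let $\xi<\eta\le\Lambda$.
\begin{enumerate}
\item If $q\in\Q_\eta$ and $r\le q\rest\xi$ in $\Q_\xi$, then $r\cup(q\rest[\xi,\eta))\in\Q_\eta$. So $\Q_\xi$ is a complete subposet of $\Q_\eta$.
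\item For each $\gamma<\kappa$, the set of $q\in\Q_\eta$ with $\xi\in\dom(q)$ and $\sup(q(\xi))>\gamma$ is dense.
\item $\Q_\eta$ is $\sigma$-closed, and so is its quotient by any $\Q_\xi$-generic filter.
\item $\Q_\eta$ has the $\aleph_3$-chain condition.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\mathcal A\s\Q_\eta$ and that a precondition $q^*$ extends all members of $\mathcal A$. Suppose also that for each $\zeta$, every point of cofinality $\omega_1$ in $q^*(\zeta)$ lies in $q(\zeta)$ for some $q\in\mathcal A$. Then induction on the coordinates shows that $q^*\in\Q_\eta$. This gives (1). It also gives (2), by adding a large successor ordinal.

For (3), the coordinatewise closure of the union of a decreasing $\omega$-sequence adds only points of cofinality $\omega$. So it is a condition, and it is the greatest lower bound of the sequence. Now let $G_\xi$ be $\Q_\xi$-generic, and let $\langle q_n\mid n<\omega\rangle$ be decreasing with all $q_n\rest\xi\in G_\xi$. This sequence lies in $V$, so it has a greatest lower bound $q$. By genericity, $G_\xi$ contains a lower bound of the $q_n\rest\xi$, and hence contains $q\rest\xi$.

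For (4), since $2^{\aleph_1}=\aleph_2$, the $\Delta$-system lemma shows that among any $\aleph_3$ conditions there are two that agree on their common domain. Their union is a condition.
\end{proof}

By Clause~(4), and since $\Lambda$ is regular with $\Lambda^{\aleph_2}=\Lambda$, the usual bookkeeping lets us choose the names so that every function from $\kappa$ to $\omega_1$ in the extension by $\Q_\Lambda$ is the value of some $\dot h_\xi$. The main task is to show that $\aleph_2$ is preserved. In the next two lemmas, suppose:
\begin{itemize}
\item $0<\eta\le\Lambda$, and $\Q_\xi$ preserves $\aleph_2$ for all $\xi<\eta$;
\item $\dot{\mathbb S}$ is a $\Q_\eta$-name for a proper forcing;
\item $m\le\omega$, and $\dot S_n$ $(n<m)$ are $\Q_\eta*\dot{\mathbb S}$-names for stationary subsets of $\omega_1$.
\end{itemize}

\begin{lemma}\label{ssp}
There is $\dot{\mathbb R}$ such that $\mathbb P:=\Q_\eta*\dot{\mathbb S}*\dot{\mathbb R}$ preserves stationary subsets of $\omega_1$ and forces that each $\dot S_n$ is stationary, that $\cf(\kappa)=\omega_1$, and that $\dot h_\xi$ omits a color at $\kappa$ for every $\xi<\eta$.
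\end{lemma}
\begin{proof}
Force with $\Q_\eta*\dot{\mathbb S}$ and then with $\col(\omega_1,\kappa\cup\eta)$, and call the resulting model $V'$. Let $G_\xi$ be the induced $\Q_\xi$-generic filter. By Lemma~\ref{basic}(3), $V'$ is a proper extension of $V[G_\xi]$ for each $\xi<\eta$. In particular, $\cf(\kappa)=\omega_1$ in $V'$, and all these models agree on which ordinals have countable cofinality.

In $V'$, fix a strictly increasing, continuous and cofinal $\pi:\omega_1\to\kappa$ and a surjection $\zeta:\omega_1\to\eta$. Put $f_i:=h_{\zeta(i)}\circ\pi$ for $i<\omega_1$. Let $\mathcal S_0:=\{S_n\mid n<m\}$, and let $\mathcal S_1$ be the family of stationary subsets of $\omega_1$ from $V$. All these sets are stationary in $V'$. It suffices to verify the hypothesis on $\mathcal S_1$ in Lemma~\ref{omit}, for then $\dot{\mathbb R}$ can be the collapse followed by the forcing of that lemma.

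So let $S\in\mathcal S_1$, and let $F$ be a nonempty finite function such that $Y(F)$ is stationary in $V'$. As $F$ is finite, $\xi:=\max(\zeta[\dom(F)])$ is less than $\eta$, and the set
$$Y':=\{\beta\in E^\kappa_\omega\mid\forall i\in\dom(F)\ (h_{\zeta(i)}(\beta)\ne F(i))\}$$
belongs to $V[G_\xi]$. For a nonzero limit $\delta<\omega_1$, we have $\delta\in Y(F)$ iff $\pi(\delta)\in Y'$. So $Y'$ is stationary in $\kappa$ in $V'$, and therefore also in $V[G_\xi]$.

Work in $V[G_\xi]$, where $\kappa=\omega_2$ and $S$ is stationary. The set
$$\mathcal X:=\{x\in[\kappa]^{\aleph_0}\mid x\cap\omega_1\in S\ \&\ \sup(x)\in Y'\}$$
is stationary. Indeed, given $e:[\kappa]^{<\omega}\to\kappa$, pick $\beta\in Y'$ above $\omega_1$ that is closed under $e$. Then pick a countable cofinal $x\s\beta$ that is closed under $e$ and has $x\cap\omega_1\in S$.

By properness, $\mathcal X$ is stationary in $V'$. There, club many $x\in[\kappa]^{\aleph_0}$ satisfy $\sup(x)=\pi(x\cap\omega_1)$. So $\pi(\delta)\in Y'$ for stationarily many $\delta\in S$, and $S\cap Y(F)$ is stationary.
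\end{proof}

\begin{lemma}\label{master}
Assume $\mm^{+m}$. Let $q_0\in\Q_\eta$, and let $\langle D_i\mid i<\omega_1\rangle$ be dense subsets of $\Q_\eta*\dot{\mathbb S}$. Then there are a directed $K_0\s\Q_\eta*\dot{\mathbb S}$ and $q^*\le q_0$ in $\Q_\eta$ such that $K_0$ meets each $D_i$, each $\dot S_n[K_0]$ is stationary, and $q^*\le q$ for all $(q,\dot s)\in K_0$.
\end{lemma}
\begin{proof}
Apply Fact~\ref{models} to the forcing $\mathbb P$ of Lemma~\ref{ssp} and a condition whose first coordinate is $q_0$. This gives $W$, containing all the objects above, and $K\s\mathbb P\cap W$. Let $K_0$ and $g$ be the projections of $K$ to $\Q_\eta*\dot{\mathbb S}$ and to $\Q_\eta$. Then $K_0$ is directed and meets each $D_i$, and $\dot S_n[K_0]=\dot S_n[K]$ is stationary. It remains to find a lower bound for $g$. Note that $\alpha:=W\cap\kappa$ is an ordinal below $\kappa$.

\begin{claim}\label{reflect}
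Let $\xi\in W\cap\eta$. There are a club $c\s\alpha$ and $\tau<\omega_1$ such that for each $\beta\in c$, some $q\in g$ satisfies $q\rest\xi\Vdash\dot h_\xi(\beta)\ne\tau$.
\end{claim}
\begin{proof}
Fix $\mathbb P$-names $\dot\pi,\dot\tau\in W$ for a strictly increasing, continuous and cofinal map from $\omega_1$ to $\kappa$ and for a color omitted by $\dot h_\xi\circ\dot\pi$. Conditions in $K$ decide $\dot\tau$ and each $\dot\pi(i)$. Call the values $\tau$ and $\pi(i)$. Then $\pi:\omega_1\to\alpha$ is strictly increasing.

For $\gamma<\alpha$, the set $K$ contains a condition that forces $\dot\pi(i)>\gamma$ for a specific $i$. So $\pi$ is cofinal in $\alpha$. For $\gamma<\alpha$ and a nonzero limit $i$, it contains a condition that either forces $\dot\pi(i)\le\gamma$ or forces $\dot\pi(j)>\gamma$ for a specific $j<i$. So $\pi$ is continuous.

Let $c:=\im(\pi)$. For $\beta\in c$, Lemma~\ref{basic}(1) and genericity give $q\in g$ such that $q\rest\xi$ decides $\dot h_\xi(\beta)$. Since $K$ is directed, the value is not $\tau$.
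\end{proof}

Each $q\in g$ has $\dom(q)\s W$, and its values are bounded subsets of $\alpha$. Define $q^*$ on $W\cap\eta$ by
$$q^*(\xi):=\bigcup\{q(\xi)\mid q\in g,\ \xi\in\dom(q)\}\cup\{\alpha\}.$$
By Lemma~\ref{basic}(2), $q^*$ is a precondition, and it extends every member of $g$. We verify the requirement at each $\xi\in\dom(q^*)$ by induction. By the induction hypothesis, $q^*\rest\xi$ is a condition, and it extends $q\rest\xi$ for all $q\in g$. This takes care of the points of $q^*(\xi)$ below $\alpha$. By Claim~\ref{reflect}, $q^*\rest\xi$ also forces that $\dot h_\xi$ omits a color at $\alpha$. Hence $q^*\in\Q_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We first show by induction on $\eta\le\Lambda$ that $\Q_\eta$ adds no $\omega_1$-sequences of ordinals. For $\eta>0$, the induction hypothesis allows us to apply Lemma~\ref{master} with $\dot{\mathbb S}$ trivial and $m=0$. It shows that any $\aleph_1$ dense open subsets of $\Q_\eta$ have a dense intersection, as required. By Lemma~\ref{basic}, $\Q:=\Q_\Lambda$ is therefore $\sigma$-closed and preserves all cofinalities.

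(1) Let $G$ be $\Q$-generic, and let $\langle S_i\mid i<\omega_1\rangle\in V[G]$ be pairwise disjoint subsets of $\omega_2$. Choose $h:\omega_2\to\omega_1$ with $h[S_i]\s\{i\}$ for all $i$, and $\xi<\Lambda$ with $h=h_\xi$. The set $D:=\bigcup\{q(\xi)\mid q\in G,\ \xi\in\dom(q)\}$ is a club in $\omega_2$. At every $\alpha\in D\cap E^{\omega_2}_{\omega_1}$, the function $h$ omits some color $i$, and then $\alpha\notin\Tr(S_i)$. So $D$ is disjoint from $\bigcap_{i<\omega_1}\Tr(S_i)$.

(2) Let $m\in\{0,\omega\}$ and assume $\mm^{+m}$. Let $q_0\in\Q$, let $\dot{\mathbb S}$ name a proper forcing, let $\dot D_i$ $(i<\omega_1)$ name dense subsets of it, and let $\dot S_n$ $(n<m)$ be $\Q*\dot{\mathbb S}$-names for stationary subsets of $\omega_1$. Apply Lemma~\ref{master} with $\eta:=\Lambda$ and $D_i:=\{(q,\dot s)\mid q\Vdash\dot s\in\dot D_i\}$, obtaining $K_0$ and $q^*\le q_0$.

If $G$ is generic and contains $q^*$, then $\{\dot s[G]\mid(q,\dot s)\in K_0\}$ generates a filter on $\dot{\mathbb S}[G]$ that meets each $\dot D_i[G]$. The interpretation of $\dot S_n$ by this filter contains $\dot S_n[K_0]$, which is still stationary in $V[G]$. As $q_0$ was arbitrary, $\Q$ forces $\pfa^{+m}$.
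\end{proof}

\begin{proof}[Proof of the Corollary]
Force as in Theorem~B over a model of $\mm^{+\omega}$, and let $S\s\omega_2$ have a stationary trace. By Theorem~B(1), $\Pi(S,\theta,\omega_2)$ fails for uncountable $\theta$.

Now let $0<\theta\le\aleph_0$. The set $S\cap E^{\omega_2}_\omega$ is stationary, so we can partition $S$ into sets $S_n$ $(n<\theta)$, each meeting $E^{\omega_2}_\omega$ in a stationary set. Given a club $D\s\omega_2$, let $\dot\pi$ be a $\col(\omega_1,\omega_2)$-name for a strictly increasing, continuous and cofinal map from $\omega_1$ into $D$. Each $\dot\pi^{-1}[S_n]$ is forced to be stationary. So $\pfa^{+\omega}$ yields a strictly increasing continuous $\pi:\omega_1\to D$ such that every $\pi^{-1}[S_n]$ is stationary. Then $\sup(\im(\pi))\in D\cap\bigcap_{n<\theta}\Tr(S_n)$.
\end{proof}

\end{document}
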